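\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Stripe phases of 2D dipolar gases]{Stripe phases of two-dimensional dipolar quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that planar quantum gases of tilted dipoles form stripes. For the quasi-2D dipolar Gross--Pitaevskii functional, stabilized by a Lee--Huang--Yang or three-body term, ground states in the thermodynamic limit are exactly one-dimensional once the tilt reaches $\alpha_c=\arcsin(1/\sqrt3)$. This holds at every density and for all interaction strengths. Whenever the uniform state is not optimal, the ground states are everywhere modulated and bounded away from zero, i.e. they are stripe supersolids. For the many-body Hamiltonian of point dipoles, $\alpha_c$ is the collapse threshold. At this angle we show that the energy per particle at high density is asymptotic to an explicit constant times $\rho^{10/7}$, and that the particles gather on equally spaced parallel lines.
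\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dipolar Bose--Einstein condensates (BECs) combine a short-range interaction with a long-range, anisotropic and partly attractive one. The attraction may cause a collapse. When it does not, it may organize the condensate into a spatial pattern.

Suppose that the gas is tightly confined to a plane, with coordinates $z=(x,y)$, and polarized along $n=(n_1,0,n_3)=(\sin\alpha,0,\cos\alpha)$. The effective interaction of \cite{Fis,CRLB}, in the normalization of Eychenne and Rougerie \cite{ER}, is the Fourier multiplier
\begin{equation}\label{eq:w}
w(\xi)=g+3\lambda\Big(n_1^2\frac{\xi_1^2}{|\xi|^2}-n_3^2\Big)G(|\xi|),
\qquad
G(k)=\frac1{2\pi}\int_\R\frac{k^2\,e^{-s^2/4\pi}}{k^2+s^2}\,ds .
\end{equation}
Here $g=\beta-\lambda+3\lambda n_3^2$, while $\beta\in\R$ and $\lambda>0$ are the contact and dipolar couplings. Completing earlier work of Bao, Ben Abdallah and Cai \cite{BBC}, the authors of \cite{ER} found the sharp stability criterion for a trapped condensate with this interaction. There is no collapse if $\beta\geq\lambda$. If $\beta<\lambda$, collapse occurs above a critical mass given by a Gagliardo--Nirenberg constant.

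An extended gas with $\beta<\lambda$ always exceeds this mass, and one would like to know what it does. Its collapse is stopped by quantum fluctuations or three-body repulsion, which leads to the functional
\begin{equation}\label{eq:E}
\cE[u]=\int_{\R^2}\Big(\frac12|\nabla u|^2+\gamma|u|^{2q}\Big)
+\frac12\int_{\R^2}w(\xi)\,\big|\widehat{|u|^2}(\xi)\big|^2\,d\xi ,
\end{equation}
with $\gamma>0$, $q>2$ and the unitary Fourier transform. The Lee--Huang--Yang correction corresponds to $q=5/2$ and three-body forces to $q=3$. Variational and numerical studies predict competing triangular, honeycomb and striped states, with the tilt favoring stripes \cite{LLPS,AKFL,San}. Striped states of tilted dipolar gases have recently been observed \cite{He,Cha}. Stripes also appear in Monte Carlo simulations of the strictly planar many-body problem, near the angle
$$\alpha_c=\arcsin(1/\sqrt3)\approx35.3^\circ\qquad\text{(that is, } n_3^2=2/3\text{)}$$
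beyond which point dipoles collapse \cite{MHMBZ,MBM,CB}.

We prove stripe formation in both models. For \eqref{eq:E} with $\alpha\geq\alpha_c$, ground states in the thermodynamic limit do not depend on $x$. This result is exact and involves no small parameter. For the many-body Hamiltonian at and just below $\alpha_c$, we find the leading order of the energy and the limiting pair correlation at high density. Both proofs rest on one observation: at the critical angle, the dipolar potential is a superposition of identical one-dimensional interactions carried by oblique lines.

On the mathematical side, Lewin and Nam \cite{LN} proved that a phase transition occurs for nonlocal Gross--Pitaevskii ground states, without identifying the pattern. Stripes are known to be optimal in several models of ferromagnets and block copolymers, see \cite{GS,GR,DR,DKR,Reg}. The use of one-dimensional slices in this context goes back to \cite{GR,DR}. Those works concern sharp interfaces or symmetric double wells, and do not apply to \eqref{eq:E}. For classical perpendicular dipoles, optimality of the triangular lattice follows from \cite{OAI}. We know of no earlier proof of stripe formation for tilted dipolar quantum gases.

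\section{Main results}

Fix a mean density $\rho>0$, let $\Omega_L=(0,L)^2$, and set
$$E(L)=\inf\Big\{\cE[u]\ \Big|\ u\in H^1_0(\Omega_L),\ \int|u|^2=\rho L^2\Big\}.$$
Functions of $y$ alone feel the multiplier $w(0,k)=\beta-\lambda+\int K(y)e^{-iky}dy$, where
\begin{equation}\label{eq:K}
K(y)=\frac{3\lambda n_3^2}{2\pi}\int_0^\infty s\,e^{-s|y|}e^{-s^2/4\pi}\,ds .
\end{equation}
The corresponding functional is
\begin{equation}\label{eq:E1D}
\cE^{\rm 1D}[v]=\int_\R\frac12|v'|^2+\frac{\beta-\lambda}2|v|^4+\gamma|v|^{2q}+\frac12|v|^2\,K\star|v|^2 .
\end{equation}
Let $e(\rho)$ be the infimum of the mean value of this integrand over periodic $v\in H^1_{\rm loc}(\R)$, of any period, such that $|v|^2$ has mean $\rho$. It is the energy density of the best stripe pattern. The uniform state has energy density
$$e_0(\rho)=\frac g2\rho^2+\gamma\rho^q\geq e(\rho).$$

To describe ground states in infinite volume, take admissible functions $u_L$ with $\cE[u_L]\leq E(L)+o(L^2)$, for instance minimizers, and let $Z_L$ be a uniformly distributed point of $\Omega_L$. We call \emph{bulk ground state} any limit in law, in $L^2_{\rm loc}(\R^2)$, of the random functions $|u_L|(Z_L+\cdot)$ along a sequence $L\to\infty$.

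\begin{theorem}[\textbf{Stripes in 2D dipolar BECs}]\label{thm:GP}\mbox{}\\
Let $\lambda,\gamma,\rho>0$, $\beta\in\R$, $q>2$ and $\alpha_c\leq\alpha<\pi/2$, i.e. $0<n_3^2\leq2/3$.

\medskip
\noindent\underline{\emph{(1, optimality of stripes)}} We have $E(L)/L^2\to e(\rho)$ as $L\to\infty$. There is a constant $C$ such that, for $L\geq1$, every admissible $u$ satisfies
\begin{equation}\label{eq:coercive}
\cE[u]\geq e(\rho)L^2+\frac14\int|\partial_xu|^2-CL^{3/2}.
\end{equation}

\medskip
\noindent\underline{\emph{(2, structure of ground states)}} Bulk ground states exist. Each is almost surely a function $v(y)$ of $y$ alone, and $\bE\,v(y)^2=\rho$. If $e(\rho)<e_0(\rho)$, there are deterministic constants $c,M,\ell_0>0$ such that, almost surely,
\begin{equation}\label{eq:supersolid}
c\leq v(y)\leq M\quad\text{and}\quad\max_{[y,y+\ell_0]}v-\min_{[y,y+\ell_0]}v\geq c\qquad\text{for all }y\in\R .
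\end{equation}

\medskip
\noindent\underline{\emph{(3, occurrence of the stripe phase)}} If $\beta\geq\lambda$ then $e=e_0$. If $\beta<\lambda$ there is $\rho_1>0$, independent of $\gamma$, such that $e(\rho)<e_0(\rho)$ whenever
$$\rho\geq\rho_1\quad\text{and}\quad4q(q-1)\gamma\rho^{q-2}\leq\lambda-\beta .$$
If $g<0$, we also have $e(\rho)<e_0(\rho)$ whenever $2(q-1)\gamma\rho^{q-2}<|g|$.
\end{theorem}

We add three remarks.

\medskip
\noindent\textbf{1.} It follows from \eqref{eq:coercive} and \eqref{eq:periodic} below that the energy density of a doubly periodic state of mean density $\rho$ exceeds $e(\rho)$ by at least a quarter of the mean of $|\partial_xu|^2$. Hence no droplet lattice or honeycomb, however distorted, is optimal when $\alpha\geq\alpha_c$.

\medskip
\noindent\textbf{2.} Property \eqref{eq:supersolid} is what we mean by a stripe supersolid. Translation invariance is broken in exactly one direction. The transverse superfluid fraction given by Leggett's formula \cite{Leg}, namely $(\bE v^2\,\bE v^{-2})^{-1}$, lies strictly between $0$ and $1$. By Item 3, this phase exists for some $\gamma$ and $\rho$ precisely when the model of \cite{ER} is able to collapse.

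\medskip
\noindent\textbf{3.} We do not prove that the profile $v$ is periodic, and we do not claim that $\alpha_c$ is the smallest angle for which the theorem holds. The result concerns the reduced model \eqref{eq:E}, not thick three-dimensional layers such as those computed in \cite{CLB}. Note also that $\alpha_c$ differs from the special angle $n_3^2=1/3$ of \cite{ER}.

\bigskip
We turn to the many-body problem. In dipolar units, $N$ point dipoles in the plane have the Hamiltonian
\begin{equation}\label{eq:H}
H_N=-\frac12\sum_{j=1}^N\Delta_{z_j}+\sum_{i<j}V_\eps(z_i-z_j),
\qquad V_\eps(z)=\frac{\eps x^2+y^2}{|z|^5},
\end{equation}
where $\eps=1-3\sin^2\alpha$. Let $E(N,L)$ be the infimum of its quadratic form over normalized $\Psi\in H^1_0(\Omega_L^N)$, either symmetric (bosons) or antisymmetric (fermions). If $\eps<0$, two particles placed head to tail at a small distance $s$ have energy at most $Cs^{-2}-cs^{-3}$, and the system collapses. If $\eps\geq0$, then $H_N\geq0$. We study the borderline $\eps=0$ and its neighborhood. Define
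\begin{gather}
\kappa=\frac1{2\pi}\int_0^{2\pi}\Big(\sum_{j\geq1}\frac{1-\cos j\theta}{j^5}\Big)^{1/2}d\theta,\nonumber\\
e_*(\rho,\eps)=\min_{a>0}\Big(\frac{\zeta(3)\eps}{a^3}+\frac{\kappa}{a^{5/2}}+\frac{2\pi^2}9\rho^2a\Big).\label{eq:estar}
\end{gather}
From now on $a$ denotes the minimizer in \eqref{eq:estar}, and $d=1/(\rho a)$.

\begin{theorem}[\textbf{The many-body gas at the stability threshold}]\label{thm:MB}\mbox{}\\
Consider bosons or fermions, and any sequence of parameters with $L\geq1$, $\rho=N/L^2\to\infty$ and $0\leq\eps\to0$.

\medskip
\noindent\underline{\emph{(1, energy)}} We have $E(N,L)=(1+o(1))\,N\,e_*(\rho,\eps)$. In particular, at $\alpha=\alpha_c$,
\begin{equation}\label{eq:107}
\frac{E(N,L)}N=(1+o(1))\,\frac{7\kappa}2\Big(\frac{4\pi^2}{45\kappa}\Big)^{5/7}\rho^{10/7}.
\end{equation}

\medskip
\noindent\underline{\emph{(2, equally spaced stripes)}} For any normalized states $\Psi$ of energy $(1+o(1))E(N,L)$ and any $f\in C_c(\R^2)$,
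\begin{equation}\label{eq:pair}
\frac a{dN}\Big\langle\Psi,\sum_{i,j=1}^Nf\Big(\frac{z_i-z_j}d\Big)\Psi\Big\rangle\longrightarrow\sum_{l\in\Z}\int_\R f(x,l)\,dx .
\end{equation}
\end{theorem}

Two remarks are in order.

\medskip
\noindent\textbf{1.} The three terms of \eqref{eq:estar} describe chains of spacing $a$, a distance $d\gg a$ apart. They are the classical energy of a chain, the zero-point energy of its transverse vibrations, and the repulsion between chains. At $\alpha_c$ the first term vanishes, and only quantum fluctuations keep the chains from shrinking. Then $a\propto\rho^{-4/7}$ and $d\propto\rho^{-3/7}$, and the usual $\rho^{3/2}$ law of dipolar crystals is replaced by \eqref{eq:107}.

\medskip
\noindent\textbf{2.} The theorem is uniform in $L$, so it covers the thermodynamic limit followed by $\rho\to\infty$. It gives order over any fixed number of stripes. It does not assert long-range order at a fixed density.

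\bigskip
Section \ref{sec:slice} contains the reduction to one dimension. Theorem \ref{thm:GP} is proved in Section \ref{sec:GP}, and Theorem \ref{thm:MB} in Section \ref{sec:MB}.

\section{Slicing along oblique lines}\label{sec:slice}

The slopes of our lines are distributed according to the even density
$$p(t)=\frac34(1+t^2)^{-5/2},\qquad\int_\R p=1,\qquad\int_\R t^2p(t)\,dt=\frac12 .$$
This choice is dictated by the identity
\begin{equation}\label{eq:V0}
V_0(x,y)=\frac4{3y^2}\cdot\frac1{|y|}\,p\Big(\frac x{|y|}\Big).
\end{equation}
For a layer of finite thickness, the identity becomes an inequality with the favorable sign.

\begin{lemma}[\textbf{Comparison of multipliers}]\label{lem:mult}\mbox{}\\
If $\lambda>0$ and $n_3^2\leq2/3$, then for all $\xi\in\R^2$
$$w(\xi)\geq\int_\R w(0,\xi_2+t\xi_1)\,p(t)\,dt .$$
\end{lemma}

\begin{proof}
We have
$$\int_\R|s+t|\,p(t)\,dt=\frac{s^2+1/2}{\sqrt{1+s^2}},$$
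because both sides have second derivative $2p(s)$ and equal $|s|+o(1)$ at $\pm\infty$. Let $\xi\neq0$, $X(t)=|\xi_2+t\xi_1|$ and $A=1-\xi_1^2/(2|\xi|^2)$. The above formula and the second moment of $p$ give
$$\int Xp=A|\xi|,\qquad\int X^2p=A|\xi|^2 .$$
Thus $Xp/(A|\xi|)$ is a probability density under which $X$ has mean $|\xi|$. Inserting $k/(k^2+s^2)=\int_0^\infty e^{-kr}\cos(sr)\,dr$ in \eqref{eq:w}, we see that
$$\frac{G(k)}k=\int_0^\infty e^{-kr}e^{-\pi r^2}dr$$
is convex. Jensen's inequality yields $\int G(X)\,p\geq A\,G(|\xi|)$, whence
$$w(\xi)-\int w(0,\xi_2+t\xi_1)\,p(t)\,dt\geq3\lambda\Big(n_1^2-\frac{n_3^2}2\Big)\frac{\xi_1^2}{|\xi|^2}G(|\xi|)\geq0. \qedhere$$
\end{proof}

\begin{lemma}[\textbf{Slicing the energy}]\label{lem:slice}\mbox{}\\
Under the same assumptions, let $u\in H^1(\R^2)$ and $u_{x,t}(y)=u(x+ty,y)$. Then
\begin{equation}\label{eq:slice}
\cE[u]\geq\iint\cE^{\rm 1D}[u_{x,t}]\,p(t)\,dx\,dt+\frac14\int|\partial_xu|^2 .
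\end{equation}
\end{lemma}

\begin{proof}
The shear $(x,y)\mapsto(x+ty,y)$ preserves area. By Plancherel's formula,
$$\int\cE^{\rm 1D}[u_{x,t}]\,dx=\int\Big(\frac12|t\partial_xu+\partial_yu|^2+\gamma|u|^{2q}\Big)+\frac12\int w(0,\xi_2+t\xi_1)\big|\widehat{|u|^2}\big|^2d\xi .$$
Averaged against $p$, the kinetic term becomes $\frac14\int|\partial_xu|^2+\frac12\int|\partial_yu|^2$. Lemma \ref{lem:mult} bounds the last term.
\end{proof}

\section{Ground states of the condensate}\label{sec:GP}

We work under the assumptions of Theorem \ref{thm:GP}. By \eqref{eq:K} there is $c_K>0$ with
\begin{equation}\label{eq:Kprop}
0<K(y)\leq\frac C{1+y^2},\qquad|K'(y)|\leq\frac C{1+|y|^3},\qquad\lim_{|y|\to\infty}y^2K(y)=c_K .
\end{equation}
The function $e$ is finite and convex on $[0,\infty)$. To see the convexity, truncate two periodic functions to intervals of lengths $s\ell$ and $(1-s)\ell$, put them side by side, repeat periodically and adjust the mass. The functions are bounded and $K\in L^1$, so the error per unit length vanishes as $\ell\to\infty$.

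Fix a subgradient $\mu$ of $e$ at $\rho$, and set $\omega=e(\rho)-\mu\rho$ and
$$h[v]=\frac12|v'|^2+\Phi(|v|^2)+\frac12|v|^2K\star|v|^2,\qquad\Phi(r)=\frac{\beta-\lambda}2r^2+\gamma r^q-\mu r .$$
Then $\omega$ is the infimum of the mean of $h[v]$ over \emph{all} periodic $v$. In particular $\omega\leq0$. Note that $\Phi(r)\geq r^2-C$.

\begin{lemma}[\textbf{Energy of a slice}]\label{lem:interval}\mbox{}\\
If $L\geq1$ and $v\in H^1(\R)$ vanishes outside an interval of length $\ell\leq L$, then
$$\int_\R h[v]\geq\omega\ell-C\sqrt L .$$
\end{lemma}

\begin{proof}
We may assume $\int h[v]\leq0$, and then $\int|v|^4\leq CL$. Repeat $v$ periodically, leaving gaps of length $\sqrt L$. The interaction between different copies is, per period, at most $\int_{|y|\geq\sqrt L}K\cdot\int|v|^4\leq C\sqrt L$. Hence $\int h[v]+C\sqrt L\geq\omega(\ell+\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}, Item 1]
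For $u\in H^1_0(\Omega_L)$, the slice $u_{x,t}$ vanishes outside an interval of length $\ell(x,t)\leq L$, with $\int\ell(x,t)\,dx=L^2$. It vanishes identically unless $x$ lies in an interval of length $(1+|t|)L$. Subtract $\mu\int|u|^2$ from both sides of \eqref{eq:slice} and apply Lemma \ref{lem:interval} to each slice. This gives \eqref{eq:coercive}.

Next let $u\in H^1_{\rm loc}(\R^2)$ be doubly periodic, with $|u|^2=\sum_kc_ke^{ik\cdot z}$. Let $\chi_L$ be a cutoff to $\Omega_L$ with a boundary layer of width one. Then
\begin{equation}\label{eq:periodic}
\lim_{L\to\infty}\frac{\cE[\chi_Lu]}{L^2}=\operatorname{mean}\Big(\frac12|\nabla u|^2+\gamma|u|^{2q}\Big)+\frac12\sum_kw(k)|c_k|^2 .
\end{equation}
Indeed, $w$ is bounded, so in the interaction we may replace $\chi_L^2$ by $\one_{\Omega_L}$ and approximate $|u|^2$ in mean square by trigonometric polynomials. We then use that $w$ is continuous and that the Fourier transform of $L^{-1}\one_{\Omega_L}e^{ik\cdot z}$ concentrates in $L^2$ at $k$. Taking $u=v(y)$ and adjusting the mass gives $\limsup E(L)/L^2\leq e(\rho)$.
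\end{proof}

For Item 2 we need to know that optimal stationary profiles cannot be improved locally. For real $v$ and real, compactly supported $\phi\in H^1(\R)$, put $\sigma=(v+\phi)^2-v^2$ and
$$\cD(v,\phi)=\int_\R v'\phi'+\frac12\phi'^2+\Phi(v^2+\sigma)-\Phi(v^2)+\sigma\,K\star v^2+\frac12\sigma\,K\star\sigma .$$
This is the change in energy when $v$ is replaced by $v+\phi$. We call $v$ a \emph{local minimizer} if $\cD(v,\phi)\geq0$ for all such $\phi$. It then solves
\begin{equation}\label{eq:EL}
v''=2\big(\Phi'(v^2)+K\star v^2\big)v .
\end{equation}
Fix $M$ with $\Phi'>0$ on $[M^2,\infty)$, and let $\cM$ be the set of local minimizers with $0\leq v\leq M$. This set is translation invariant. By \eqref{eq:EL} it is bounded in $W^{2,\infty}$, and since $K\in L^1$ it is closed, hence compact, in $C^1_{\rm loc}$.

\begin{lemma}[\textbf{Stationary minimizers}]\label{lem:stat}\mbox{}\\
Let $v\geq0$ be a random function in $H^1_{\rm loc}(\R)$ with translation invariant law, such that $\bE\int_0^1h[v]\leq\omega$ and $\bE v^2=\rho$. Then $v\in\cM$ almost surely. Moreover, $\cM$ contains no constant function, except possibly $\sqrt\rho$.
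\end{lemma}

\begin{proof}
\textbf{Local minimality.} Any random function $\tilde v$ whose law is invariant under a lattice $D\Z$ satisfies
\begin{equation}\label{eq:statlow}
\bE\int_0^Dh[\tilde v]\geq\omega D .
\end{equation}
To see this, assume the left side is finite, cut $\tilde v$ off to $[0,nD]$, apply Lemma \ref{lem:interval} and let $n\to\infty$. The cutoff lowers the term containing $K$ and changes the expectation of the others by $O(1)$.

Since $\bE(K\star v^2)<\infty$, \eqref{eq:Kprop} shows that $K\star v^2$ is almost surely locally bounded. Suppose that with positive probability $v$ is not a local minimizer. By separability there is a deterministic $\phi$ with $\bE\min(\cD(v,\phi),0)=-c<0$. For large $D$ let $\phi_j=\phi(\cdot-jD)$ and
$$\tilde v=v+\sum_{j\in\Z}\one_{\{\cD(v,\phi_j)<0\}}\phi_j .$$
The expected energy per period changes by $-c$, plus the interaction between modifications at different sites. The latter is $O(D^{-2})$, by \eqref{eq:Kprop} and $\bE v^2<\infty$. This contradicts \eqref{eq:statlow}.

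By \eqref{eq:EL}, $v$ is strictly convex where $v>M$. If it exceeded $M$ somewhere, it would tend to infinity in one direction, an event of probability zero for a stationary process. Hence $v\in\cM$ almost surely.

\medskip
\noindent\textbf{Exclusion of constants.} We adapt the argument of Spivak and Kivelson against phase coexistence in dipolar systems \cite{SK}, see also \cite{BCK}. Suppose $\sqrt r\in\cM$ with $r\neq\rho$, and put $\sigma=v^2-r$. Exchange the functions $v$ and $\sqrt r$ on $I=[0,\ell]$, interpolating on two intervals of length one. The sum of the two local energies changes by $O(1)$. Up to $O(1)$, the two nonlocal energies change by
$$-\int_I\sigma\,K\star v^2+\frac12\int_I\sigma\,K\star(\sigma\one_I)\quad\text{and}\quad\int_I\sigma\,K\star r+\frac12\int_I\sigma\,K\star(\sigma\one_I).$$
Both functions are local minimizers, so adding the changes gives
$$\int_I\int_{\R\setminus I}K(y-y')\sigma(y)\sigma(y')\,dy'\,dy\leq C,$$
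with $C$ deterministic and independent of $\ell$. Set $R(s)=\bE\,\sigma(0)\sigma(s)$. Taking expectations,
\begin{equation}\label{eq:SK}
2\int_0^\infty\min(s,\ell)K(s)R(s)\,ds\leq C .
\end{equation}
The function $R$ is the sum of $(\rho-r)^2$ and a covariance function. By Bochner's theorem, $\int_0^sR=\bar Rs+o(s)$ as $s\to\infty$, with $\bar R\geq(\rho-r)^2>0$. For $s\geq1$ the derivative of $\min(s,\ell)K(s)$ is bounded by $C\min(s,\ell)s^{-3}$. An integration by parts therefore shows that $R-\bar R$ contributes $o(\log\ell)$ to \eqref{eq:SK}. The left side of \eqref{eq:SK} is thus $(2c_K\bar R+o(1))\log\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}, Items 2 and 3]\mbox{}

\noindent\textbf{Passing to the limit.} Let $U_L=|u_L|(Z_L+\cdot)$. Since $w$ is bounded and $q>2$, Item 1 gives
$$\int|\nabla u_L|^2+|u_L|^{2q}\leq CL^2,\qquad\int|\partial_xu_L|^2=o(L^2).$$
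By Rellich's theorem the laws of $U_L$ are tight in $L^2_{\rm loc}$. Any limit $U$ has a translation invariant law, and $\partial_xU=0$ by lower semicontinuity. Thus $U=v(y)$, and $\bE v^2=\rho$ by uniform integrability.

For $t\in\R$ define
$$h_t[U](z)=\frac12|t\partial_xU+\partial_yU|^2+\Phi(U^2)+\frac12U(z)^2\int K(s)\,U\big(z+s(t,1)\big)^2ds .$$
Lemma \ref{lem:slice} gives $\iint h_t[|u_L|]\,p(t)\,dz\,dt\leq(\omega+o(1))L^2$. The function $h_t[|u_L|]$ vanishes outside $\Omega_L$ and is bounded below by a constant. Hence
$$\int p(t)\,\bE\int_{(0,1)^2}h_t[U_L]\,dz\,dt\leq\omega+o(1).$$
The functional $U\mapsto\int_{(0,1)^2}h_t[U]$ is lower semicontinuous on $L^2_{\rm loc}$ and bounded below, and $h_t[U]=h[v]$ when $U=v(y)$. Fatou's lemma yields $\bE\int_0^1h[v]\leq\omega$, so Lemma \ref{lem:stat} applies.

\medskip
\noindent\textbf{Proof of \eqref{eq:supersolid}.} If $e(\rho)<e_0(\rho)$, then $\sqrt\rho\notin\cM$, since replacing it on a long interval by a nearly optimal periodic function lowers the energy. So $\cM$ contains no constant at all. No element of $\cM$ has a zero, for its derivative would vanish there too and \eqref{eq:EL} would force it to be identically zero. Compactness and translation invariance give a uniform positive lower bound on $\cM$. If the oscillation bound failed for every choice of $c$ and $\ell_0$, there would be $v_n\in\cM$ oscillating by at most $1/n$ on $[-n,n]$. A subsequence would converge to a constant in $\cM$, which is impossible.

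\medskip
\noindent\textbf{Proof of Item 3.} If $\beta\geq\lambda$ then $w(0,k)\geq0$. Dropping the nonzero Fourier modes and using Jensen's inequality gives $e\geq e_0$. If $\beta<\lambda$, choose $k>0$ with $w(0,k)<(\beta-\lambda)/2$. The trial state $v^2=\rho(1+s\cos ky)$ has energy density
$$e_0(\rho)+\frac{s^2\rho^2}4\Big(\frac{k^2}{4\rho}+w(0,k)+q(q-1)\gamma\rho^{q-2}\Big)+o(s^2).$$
This proves the claim with $\rho_1=k^2/(\lambda-\beta)$. Finally, if $g<0$, then $e_0(r)/r$ has a unique minimum point $r_0$, given by $2(q-1)\gamma r_0^{q-2}=|g|$. For $\rho<r_0$, convexity and $e(0)=0$ give $e(\rho)\leq\rho\,e_0(r_0)/r_0<e_0(\rho)$.
\end{proof}

\section{The many-body borderline case}\label{sec:MB}

We measure lengths in units of $a$ and energies in units of $a^{-3}$. The Hamiltonian becomes
$$H=-\frac{\hbar^2}2\sum_j\Delta_{z_j}+\sum_{i<j}V_\eps(z_i-z_j),\qquad\hbar=\sqrt a,$$
in a box of side $\ell=L/a$, at density $1/m$, where $m=d/a$. Put
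$$\cC(\nu)=\zeta(3)\eps\nu^3+\kappa\hbar\nu^{5/2},\qquad\Theta=\frac{2\pi^2}{9m^2}.$$
We must show that the energy per particle is $\cC(1)+\Theta+o(\Theta)$. The optimality of $a$ in \eqref{eq:estar} reads
\begin{equation}\label{eq:opt}
\Theta=\cC'(1)=3\zeta(3)\eps+\tfrac52\kappa\hbar .
\end{equation}
In the original units this implies $a\to0$ and $a\geq c\rho^{-4/7}$, so that $d\to0$. Consequently
$$\hbar\to0,\qquad m\to\infty,\qquad\ell/m\to\infty,\qquad\hbar^2=o(\Theta),\qquad\cC(1)\leq\tfrac25\Theta .$$
We shall use the identity $V_\eps=(1-\eps)V_0+\eps|z|^{-3}$ and the function
$$\Lambda(\theta)=\Big(\sum_{j\geq1}j^{-5}|e^{ij\theta}-1|^2\Big)^{1/2},\qquad\text{for which}\quad\kappa=\frac1{2\pi\sqrt2}\int_0^{2\pi}\Lambda .$$

The first lemma bounds the energy in a long and thin cell. Its last step is a local exclusion argument in the spirit of \cite{DL,LPS}.

\begin{lemma}[\textbf{Energy of a chain}]\label{lem:cell}\mbox{}\\
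For each $\delta>0$ there are an integer $b\geq1/\delta$ and $\eta\in(0,1)$ such that the following holds when $\eps$ and $\hbar$ are small. For all $k\geq1$ and all fixed $x_1,\dots,x_k\in[0,b]$,
\begin{equation}\label{eq:cell}
-\frac{\hbar^2}2\sum_{i=1}^k\partial_{y_i}^2+\sum_{i<j}V_\eps(z_i-z_j)\geq\frac\Theta bk^2+k\big(\cC(1)-\Theta-\delta\Theta\big)
\end{equation}
as forms on $H^1_0((0,\eta)^k)$.
\end{lemma}

\begin{proof}
Let $\nu=k/b$. If $\nu\leq1/2$, the right side is negative. We distinguish two further cases, using an absolute constant $\nu_0\geq2$ fixed in the second one.

\medskip
\noindent\textbf{The case $1/2\leq\nu\leq\nu_0$.} Order the points so that $x_1\leq\dots\leq x_k$. For $j\geq1$ let $U_j$ be the real operator on $\ell^2(\Z)$ with Fourier multiplier $j^{-5/2}(e^{ij\theta}-1)/\Lambda(\theta)$. Then $\sum_jU_j^*U_j=1$. For $1\leq n<n+j\leq k$, consider the constant vector fields
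$$X_{n,j}=\sum_{i=1}^k(U_j)_{n,i}\,\partial_{y_i}.$$
They satisfy $\sum_{n,j}|X_{n,j}\psi|^2\leq|\nabla_y\psi|^2$ and $X_{n,j}(y_{n+j}-y_n)=\sqrt2\,c_j$, where
$$c_j=\frac{j^{-5/2}}{2\pi\sqrt2}\int_0^{2\pi}\frac{|e^{ij\theta}-1|^2}{\Lambda(\theta)}\,d\theta\geq0,\qquad\sum_{j\geq1}c_jj^{-5/2}=\kappa .$$
For any $W>0$, completing the square and integrating by parts gives
\begin{equation}\label{eq:uncert}
\frac{\hbar^2}2\|X_{n,j}\psi\|^2+W^2\|(y_{n+j}-y_n)\psi\|^2\geq\hbar Wc_j\|\psi\|^2 .
\end{equation}
We have $|z_{n+j}-z_n|\leq r_{n,j}:=x_{n+j}-x_n+\eta$. Apply \eqref{eq:uncert} with $W=r_{n,j}^{-5/2}$. For any $j_0<k$, the left side of \eqref{eq:cell} is then at least
$$(1-\eps)\sum_{j=1}^{j_0}\sum_{n=1}^{k-j}\big(\hbar c_jr_{n,j}^{-5/2}+\eps r_{n,j}^{-3}\big)\geq(1-\eps)\sum_{j=1}^{j_0}(k-j)\big(\hbar c_jr_j^{-5/2}+\eps r_j^{-3}\big),$$
where $r_j=jb/(k-j)+\eta$. Here we used Jensen's inequality and $\sum_n(x_{n+j}-x_n)\leq jb$.

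For fixed $j$, we have $r_j-j/\nu\to0$ and $j/k\to0$ as $b\to\infty$ and $\eta\to0$, uniformly in $\nu\in[1/2,\nu_0]$. Choose first $j_0$ large, then $b$ large and $\eta$ small. By \eqref{eq:opt}, the last sum is at least $k(\cC(\nu)-\delta\Theta)$ for small $\eps$. Convexity gives $\cC(\nu)\geq\cC(1)+\Theta(\nu-1)$, and \eqref{eq:cell} follows.

\medskip
\noindent\textbf{The case $\nu\geq\nu_0$.} Tile $[0,b]\times[0,1]$ by squares of side $s=1/\lfloor\sqrt{\nu/2}\rfloor$. There are at most $k/2$ squares. For each assignment of the particles to the squares, at least $k/2$ particles are not alone. We can thus form at least $k/6$ disjoint pairs, each contained in one square. For such a pair,
$$V_\eps(z_i-z_j)\geq c\,s^{-5}(y_i-y_j)^2+c\,\eps s^{-3}.$$
If $I$ is an interval of length $s$, $y_0\in I$ and $0<r\leq s$, then
$$\int_I|\psi|^2\leq C\int_Ir^2|\psi'|^2+r^{-2}(y-y_0)^2|\psi|^2 .$$
This follows from Poincar\'e's inequality on a subinterval of length $r$ containing $I\cap[y_0-r/2,y_0+r/2]$, outside of which the weight is at least $1/4$. Take $r^4=\hbar^2s^5$ and $y_0=y_j$. On the region of configuration space corresponding to our assignment, each pair then contributes at least $c(\hbar+\eps)s^{-5/2}$. So the left side of \eqref{eq:cell} is at least $ck\Theta\nu^{5/4}$, with $c$ absolute. This exceeds $k\Theta\nu$ if $\nu_0$ is large.
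\end{proof}

Fix $\delta\in(0,1/4)$ and the corresponding $b,\eta$. Let $\eta'=\eta/(1+\delta)$. Choose a real $\chi\in C_c^\infty(0,\eta)$ with $\sum_{l\in\Z}\chi(\cdot-l\eta')^2=1$. Then $\chi^2=1$ on an interval of length $(1-\delta)\eta'$. Define
$$T(x)=(1-|x|/b)_+,\qquad Q(y)=\frac1{\eta'}\int\chi(s)^2\chi(s+y)^2\,ds .$$
The function $Q$ is smooth, even and nonnegative, and $Q(0)\geq1-\delta$. Below, $\langle\cdot\rangle$ is the expectation in a normalized state $\Psi$, and $z_{ij}=z_i-z_j=(x_{ij},y_{ij})$.

\begin{lemma}[\textbf{Short-range energy}]\label{lem:short}\mbox{}\\
For any $R\geq2b$ and any state,
\begin{multline}\label{eq:short}
\Big\langle-\frac{\hbar^2}2\sum_j\Delta_{z_j}+\sum_{i<j}\Big(V_\eps(z_{ij})\one_{|z_{ij}|<R}-\frac{2\Theta}bT(x_{ij})Q(y_{ij})\Big)\Big\rangle\\
\geq N\big(\cC(1)-\Theta-\delta\Theta-C_\delta\hbar^2\big).
\end{multline}
\end{lemma}

\begin{proof}
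Drop the $x$-derivatives and regard the $x_j$ as parameters. Fix $(s_1,s_2)\in[0,b]\times[0,\eta']$. Cut the $x$-axis at the points of $s_1+b\Z$, and localize $\Psi$ with the functions $\prod_j\chi(y_j-s_2-l_j\eta')$, $l\in\Z^N$. By the IMS formula this costs at most $C_\delta\hbar^2N$.

In each localized state, every particle is assigned to a cell of size $b\times\eta$, whose diameter is less than $R$. Keep only the interactions within cells, and apply Lemma \ref{lem:cell} in each cell. The sum of the squared occupation numbers is at least twice the number of pairs sharing a cell. After averaging over $(s_1,s_2)$, the weight with which particles $i$ and $j$ share a cell is exactly $T(x_{ij})Q(y_{ij})$.
\end{proof}

The long-range part is handled with a positive definite function, as in the linear programming bounds of \cite{CK}. Let $S(y)=\big(\frac{\sin(\pi y/m)}{\pi y/m}\big)^2$ and
\begin{equation}\label{eq:J}
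J(y)=\frac{4(1-S(y))}{3y^2}=4\Theta\int_{-1}^1(1-|s|)^3e^{2\pi isy/m}\,ds .
\end{equation}
The second equality follows by integration by parts. In particular $0\leq J\leq2\Theta$.

Pick an even $\phi_0\in C_c^\infty(-b/2,b/2)$ with $0\leq\phi_0\leq(1+\delta)/b$ and $\int\phi_0=1$. Then $\phi=\phi_0\star\phi_0$ satisfies $0\leq\phi\leq(1+\delta)^2T/b$, and $\tilde\phi(k):=\int\phi(x)e^{-ikx}dx\geq0$. We spread $J$ along oblique lines by setting
$$F(x,y)=J(y)\int\phi(x-ty)\,p(t)\,dt .$$
This function is continuous, even and nonnegative, and $F(0)\leq4\delta\Theta$. By \eqref{eq:J},
\begin{gather}
\int F(z)e^{-i\xi\cdot z/m}dz=4\Theta m\,\tilde\phi(\xi_1/m)P(\xi)\geq0,\label{eq:Fhat}\\
\text{where}\quad P(\xi)=\int\Big(1-\frac{|\xi_2+t\xi_1|}{2\pi}\Big)_+^3p(t)\,dt .\nonumber
\end{gather}
In particular $\int F=4\Theta m$.

\begin{lemma}[\textbf{Splitting the interaction}]\label{lem:split}\mbox{}\\
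Let $\tau=(1-\delta)^2/(1+\delta)^2$, and fix $R\geq2b$ with $(1-b/R)^{-5}\leq1+\delta$. For $m$ large and all $z\neq0$,
\begin{equation}\label{eq:split}
V_\eps\geq\tau F+(1-\delta)\Big(V_\eps\one_{|z|<R}-\frac{2\Theta}bT(x)Q(y)\Big)+V_0\,S(y)\one_{|z|\geq R}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|z|\geq R$. If $y=0$ then $F(z)=0$. Otherwise \eqref{eq:V0} gives
\begin{equation}\label{eq:far}
F(z)=(1-S(y))\int\phi(s)V_0(x-s,y)\,ds\leq(1+\delta)(1-S(y))V_0(z).
\end{equation}
Since $\tau(1+\delta)\leq1$ and $V_0\leq V_\eps$, \eqref{eq:split} follows in this region.

Now let $|z|<R$. Taylor's formula and the evenness of $p$ and $Q$ give
$$F(z)\leq2\Theta\big(\phi(x)+C_\delta y^2\big),\qquad1-\delta\leq Q(y)+C_\delta y^2 .$$
Combining these with $\phi\leq(1+\delta)^2T/b$, we find
$$\tau F(z)\leq(1-\delta)\frac{2\Theta}bT(x)Q(y)+C_\delta\Theta y^2 .$$
As $\Theta\to0$, the last term is eventually less than $\delta R^{-5}y^2\leq\delta V_\eps(z)$.
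\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MB}]\mbox{}

\noindent\textbf{Lower bound.} Let $\Omega'$ be the square obtained by enlarging the box by $\sqrt{\ell m}$ on each side, so that $|\Omega'|=(1+o(1))Nm$. Define
$$\sigma=\sum_j\delta_{z_j}-\frac1m\one_{\Omega'},\qquad D=\iint F(z-z')\,d\sigma(z)\,d\sigma(z').$$
We have $D\geq0$ by \eqref{eq:Fhat}. By \eqref{eq:far}, the integral of $F$ over $|z|\geq\sqrt{\ell m}$ is $O((\ell m)^{-1/2})=o(\Theta m)$. Expanding $D$ therefore gives
$$\sum_{i,j}F(z_{ij})\geq D+\frac{2N}m(4-o(1))\Theta m-\frac{|\Omega'|}{m^2}4\Theta m=D+(4-o(1))N\Theta .$$
Removing the diagonal terms,
$$\sum_{i<j}F(z_{ij})\geq\frac D2+(2-2\delta-o(1))N\Theta .$$
We combine this with Lemmas \ref{lem:short} and \ref{lem:split}. For each fixed $\delta$, far enough along the sequence, every state satisfies
\begin{equation}\label{eq:lower}
\langle H\rangle\geq N\big(\cC(1)+\Theta-C\delta\Theta\big)+\frac\tau2\langle D\rangle+\Big\langle\sum_{i<j}V_0(z_{ij})S(y_{ij})\one_{|z_{ij}|\geq R}\Big\rangle,
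\end{equation}
with an absolute constant $C$. Since $\delta$ is arbitrary, this is the lower bound in Item 1.

\medskip
\noindent\textbf{Upper bound.} The quadratic form $\sum_{n\in\Z}\sum_{j\geq1}j^{-5}(Y_{n+j}-Y_n)^2$ on $\ell^2(\Z)$ has the continuous symbol $\Lambda^2$. Let $A_k$ be its $k\times k$ Toeplitz section. The oscillator $-\frac12\Delta+Y\cdot A_kY$ on $\R^k$ has ground state energy $2^{-1/2}\operatorname{tr}\sqrt{A_k}$. Szeg\H{o}'s limit theorem \cite{GSz} gives
$$\frac1k\operatorname{tr}\sqrt{A_k}\longrightarrow\frac1{2\pi}\int_0^{2\pi}\Lambda=\sqrt2\,\kappa .$$
We may thus fix $k$ and an even, normalized $\psi\in C_c^\infty(\R^k)$ whose oscillator energy is at most $k(\kappa+\delta)$.

Let $m'=(1-\delta)m$. The box contains $(1+o(1))N/(1-\delta)$ sites of $\Z\times m'\Z$. Choose among them $\lceil N/k\rceil$ disjoint blocks, each made of $k$ consecutive sites of one row, at distance more than one from the boundary. Attach a particle to each chosen site. Its horizontal displacement has a fixed wave function in $C_c^\infty(-\delta/2,\delta/2)$. The vertical displacements within a block have the wave function $\hbar^{-k/4}\psi(\cdot/\sqrt\hbar)$. Our trial state is the product of all these functions.

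For small $\hbar$ the particles occupy disjoint regions, so symmetrizing or antisymmetrizing does not change the energy. The state may have slightly more than $N$ particles. This is harmless, since $V_\eps\geq0$ makes the ground state energy nondecreasing in $N$.

The horizontal kinetic energy is $C_\delta\hbar^2=o(\Theta)$ per particle. For two particles $j$ sites apart in one row, $V_\eps\leq(1-\delta)^{-5}(j^{-5}y^2+\eps j^{-3})$. The vertical displacements in different blocks are independent and centered. Extending them by zero to the whole row, the expectation of the quadratic form above is therefore the sum of the expectations of $Y\cdot A_kY$ over the blocks. So the vertical kinetic energy and the interactions within rows contribute at most
$$(1-\delta)^{-5}\big((\kappa+\delta)\hbar+\zeta(3)\eps\big)$$
per particle.

For the interactions between rows we use $V_\eps\leq V_0+\eps|z|^{-3}$. Displacements of order one change the right side by a factor $1+o(1)$, and it decreases with $|x|$. Comparing the sum over a row with the integral, and using \eqref{eq:V0}, the contribution per particle is at most
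$$\sum_{l\geq1}\frac{4/3+o(1)}{(lm')^2}=\frac{(1+o(1))\,\Theta}{(1-\delta)^2}.$$
Letting $\delta\to0$ completes the proof of Item 1. Formula \eqref{eq:107} is the value of \eqref{eq:estar} at $\eps=0$.

\medskip
\noindent\textbf{Proof of Item 2.} The left side of \eqref{eq:pair} is $\int f\,d\Gamma$, where
$$\Gamma=\frac1{Nm}\Big\langle\sum_{i,j}\delta_{z_{ij}/m}\Big\rangle .$$
As a tempered distribution, $\Gamma=\int e^{i\xi\cdot z}\,\Sigma(d\xi)$, with
$$\Sigma(d\xi)=\frac1{(2\pi)^2Nm}\Big\langle\Big|\sum_je^{-i\xi\cdot z_j/m}\Big|^2\Big\rangle d\xi .$$
For the states under consideration, the last two terms of \eqref{eq:lower} are at most $(C\delta+o(1))N\Theta$, for every $\delta$. By \eqref{eq:Fhat}, the bound on $\langle D\rangle$ means
$$\frac mN\int\tilde\phi(\xi_1/m)P(\xi)\Big\langle\Big|\frac1m\sum_je^{-i\xi\cdot z_j/m}-\int_{\Omega'/m}e^{-i\xi\cdot z}dz\Big|^2\Big\rangle d\xi\leq C\delta+o(1).$$
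Here $\tilde\phi(\xi_1/m)\to1$ locally uniformly, and $P$ is continuous and positive on the open set
$$O=\{\xi_1\neq0\}\cup\{|\xi_2|<2\pi\}.$$
The square $\Omega'/m$ has area $(1+o(1))N/m\to\infty$. Since $\delta$ is arbitrary, we conclude that $\Sigma\to\delta_0$ vaguely on $O$.

Take a Schwartz function $f_0\geq\one_{B(0,1)}$ whose Fourier transform is supported in the unit ball, which lies in $O$. Then $\int f_0(\cdot-z)\,d\Gamma$ is bounded uniformly in $z$ and along the sequence. A subsequence of $\Gamma$ therefore converges, vaguely and as tempered distributions, to a measure $\Gamma_\infty$. The corresponding limit $\Sigma_\infty$ equals $\delta_0$ on $O$.

The bound on the last term of \eqref{eq:lower} reads
$$\int_{|z|\geq R/m}\frac{\sin^2(\pi y)}{|z|^5}\,d\Gamma\leq C\delta+o(1).$$
Hence $\Gamma_\infty$ is carried by $\R\times\Z$. Thus $e^{2\pi iy}\Gamma_\infty=\Gamma_\infty$, and $\Sigma_\infty$ is $2\pi$-periodic in $\xi_2$. The translates of $O$ by $\{0\}\times2\pi\Z$ cover the plane, so
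$$\Sigma_\infty=\sum_{l\in\Z}\delta_{(0,2\pi l)}.$$
By Poisson's formula, $\Gamma_\infty=dx\otimes\sum_{l\in\Z}\delta_l$. The limit does not depend on the subsequence, which proves \eqref{eq:pair}.
\end{proof}

\end{document}
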